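# Free groups of topologically slice string links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $n\ge 2$ the smooth concordance group of topologically slice $n$-component string links contains a non-abelian free group. So does the kernel of the map from the smooth to the topological homology cobordism group of homology cylinders, over any surface of negative Euler characteristic. We also determine the surfaces for which this kernel is abelian. The obstruction is the $d$-invariant of a homology sphere built from a covering space.

## 1. Introduction

An $n$-component string link consists of $n$ disjoint arcs in $D^2\times I$, the $i$th of which joins $p_i\times\{0\}$ to $p_i\times\{1\}$. Stacking makes the set $\mathcal C(n)$ of smooth concordance classes into a group [LD]. The classes that become trivial when locally flat concordances are allowed form a normal subgroup $\mathcal T(n)$, the group of topologically slice string links.

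There is a parallel construction for a compact, connected, oriented surface $\Sigma$. A homology cylinder over $\Sigma$ is a compact oriented 3-manifold $M$ whose boundary is identified with $\partial(\Sigma\times I)$, such that both inclusions $\Sigma\to M$ are homology isomorphisms. Up to smooth or topological homology cobordism rel boundary, these form groups $\mathcal H(\Sigma)$ and $\mathcal H^{top}(\Sigma)$ [GL, JL, CFK]. We write $\mathcal K(\Sigma)$ for the kernel of $\mathcal H(\Sigma)\to\mathcal H^{top}(\Sigma)$. The groups $\mathcal T(n)$ and $\mathcal K(\Sigma)$ generalize the group of topologically slice knots and the homology cobordism group of homology 3-spheres, and measure the gap between the two categories.

In general $\mathcal C(n)$ and $\mathcal H(\Sigma)$ are far from commutative, since they contain pure braid groups and mapping class groups. Kuzbary [Ku] showed that $\mathcal C(n)$ remains non-abelian modulo the normal closure of the pure braids. However, non-commutativity has been detected by topological invariants such as Milnor invariants and Johnson homomorphisms [HL, GL], and these vanish on $\mathcal T(n)$ and $\mathcal K(\Sigma)$.

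What is known about the two kernels is abelian in nature. Cha, Friedl and Kim [CFK] showed that $\mathcal K(\Sigma)$ contains an abelian group of infinite rank, and left its further structure as an open problem. Cha and Powell [CP] found subgroups of $\mathcal T(n)$ whose abelianizations have infinite rank, even modulo local knots and arbitrarily deep in the bipolar filtration. To our knowledge the following basic question has remained open.

**Question 1.1.** Is $\mathcal T(n)$ abelian for $n\geq 2$? For which surfaces is $\mathcal K(\Sigma)$ abelian?

We answer both parts. In almost every case, commutativity fails as badly as it can.

**Theorem 1.2.** *For every $n\ge2$, the group $\mathcal T(n)$ contains a free group of rank two.*

**Theorem 1.3.** *If $\chi(\Sigma)<0$, then $\mathcal K(\Sigma)$ contains a free group of rank two.*

These groups are therefore neither solvable nor amenable, and satisfy no law. A non-abelian free group has no nontrivial abelian normal subgroup, so the same holds modulo local knots and modulo homology spheres.

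Our examples are infections. Given a framed knot $\eta\subset\Sigma\times I$ and a knot $K\subset S^3$, let $M(\eta,K)$ be the homology cylinder obtained by replacing a neighborhood of $\eta$ with the exterior of $K$. It lies in $\mathcal K(\Sigma)$ when $K$ is topologically slice. In positive genus, an intersection number already prevents infections from commuting. Here $\bar K$ is the mirror image of $K$, and $d$ is the Heegaard Floer correction term.

**Theorem 1.4.** *Let $\alpha$ and $\beta$ be knots in $\Sigma\times I$, framed by diagrams on $\Sigma$ of writhe zero, whose homology classes have intersection number $\pm1$. There is a constant $C$ such that $M(\alpha,K)$ and $M(\beta,\bar K)$ do not commute in $\mathcal H(\Sigma)$ whenever $K$ is reversible and $d(S^3_1(K))<-C$.*

**Example 1.5.** Throughout, $D$ denotes the untwisted positive Whitehead double of the right-handed trefoil. It is reversible and topologically slice [FQ]. By [HKL, Proposition 6.1] we have $d(S^3_1(D^{\#m}))=-2\lceil m/2\rceil$, so Theorem 1.4 applies to $K=D^{\# m}$ for large $m$.

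**Corollary 1.6.** *The group $\mathcal K(\Sigma)$ is abelian if and only if $\Sigma$ is a sphere, a disc or an annulus.*

*Proof.* In these three cases $\mathcal H(\Sigma)$ consists of homology spheres, or of framed knots in homology spheres, under connected sum. It is therefore abelian. The torus is covered by Theorem 1.4 and Example 1.5, and every other surface by Theorem 1.3. ∎

We have not been able to decide whether $\mathcal K(T^2)$ contains a non-abelian free group.

### 1.1. Proof strategy for Theorem 1.3

Our approach resembles the work of Lidman, Miller and Pinzón-Caicedo [LMP] on satellite homomorphisms. They present a cover of a satellite as a fixed 3-manifold with knot exteriors glued in along a framed link. They then simplify the link by moves whose effect on $d$ is controlled independently of the companion, until they reach a model that can be computed. We argue similarly with words in a group.

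We define two elements $A,B\in\mathcal K(\Sigma)$ by infection. A nontrivial word $w$ in $A$ and $B$ is then described by a framed link in $\Sigma\times I$. Depending on $w$, we choose a cover $G\to\Sigma$, an embedding of $G\times I$ in $S^3$, and an unknot to surger. These choices turn $w$ into a homology sphere $Y_w$, with $d(Y_w)=0$ if $w$ is trivial in $\mathcal H(\Sigma)$. They are made so that most components of the lifted link are trivial. A negative definite cobordism removes all but one component from each syllable of $w$, and what remains is an iterated Bing double. This gives
$$d(Y_w)\le d(S^3_1(J_k))<0,$$
where $k$ is the number of syllables and $J_k$ is a $k$-fold iterated double of $D$.

**Remark 1.7.** The moves of [LMP] are of two kinds: some are monotone for $d$, and the others change $d$ by a bounded amount. Theorem 1.4 uses both. In Theorem 1.3 the generators are fixed while the words grow, so we can afford only monotone moves and moves that change nothing. Three other ideas are borrowed. Passing to a cover and discarding strands is the covering link calculus of [CK, CP]. The non-triviality of $J_k$ is a theorem of A. Levine [AL]. Following one curve through a word, a syllable at a time, is modelled on embeddings of right-angled Artin groups in mapping class groups [CrP, Ko].

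## Organization

Section 2 constructs the generators, the covers and the model link. Section 3 collects the inequalities for $d$-invariants that we need. Section 4 proves Theorems 1.2, 1.3 and 1.4.

## 2. Topological constructions

A *decorated link* in an oriented 3-manifold $X$ is a framed link $L$ with a knot $K_i\subset S^3$, the *companion*, assigned to each component $L_i$. Adapting the notation of [LMP], we form $X*L$ by replacing a neighborhood of each $L_i$ with the exterior $E_{K_i}$. The Seifert longitude of $K_i$ is glued to the meridian of $L_i$, and the meridian of $K_i$ to the framing curve. Our companions are reversible, so we need not orient $L$. Collapsing each $E_{K_i}$ to a solid torus gives a homology equivalence $X*L\to X$ that is the identity on the boundary.

Call a component *trivial* if it is a $0$-framed unknot in a ball that misses the other components. Deleting a trivial component does not change $X*L$, and neither does deleting a component with unknotted companion.

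In this notation $M(\eta,K)=(\Sigma\times I)*\eta$. Inverses in $\mathcal H(\Sigma)$ are given by reflection in the $I$ coordinate, so
$$M(\eta,K)^{-1}=M(\bar\eta,\bar K),\tag{2.1}$$
where $\bar\eta$ is the reflection of $\eta$. If $K$ is topologically slice, then gluing in the exterior of a concordance to the unknot shows that $M(\eta,K)\in\mathcal K(\Sigma)$.

### 2.1. Covers

Say that a decorated link $L\subset\Sigma\times I$ is *2-null* if $(\Sigma\times I)*L$ is smoothly $\mathbb Z/2$-homology cobordant to $\Sigma\times I$ rel boundary.

**Lemma 2.1.** *Let $L\subset\Sigma\times I$ be 2-null.*

1. *If $\phi\colon H_1(\Sigma)\to\mathbb Z/2^a$ is onto and vanishes on each component of $L$, then the preimage of $L$ in the associated cover $\tilde\Sigma\times I$ is 2-null.*
2. *If $\Sigma\times I$ is embedded in a closed oriented 3-manifold $Y$, then $Y*L$ is smoothly $\mathbb Z/2$-homology cobordant to $Y$.*

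*Proof.* Let $W$ be the cobordism from $M=(\Sigma\times I)*L$ to $\Sigma\times I$. The character $\phi$ extends over $W$. On $M$ the extension is the pullback of $\phi$ under the collapse map, because the two agree on $\partial M$ and $H_1(\partial M)\to H_1(M)$ is onto. It vanishes on each $E_{K_i}$, so the induced cover of $M$ is $(\tilde\Sigma\times I)*\tilde L$.

The regular representation of a finite 2-group over $\mathbb Z/2$ has a filtration with trivial quotients. Hence the $\mathbb Z/2$-homology of $W$ relative to either end still vanishes in the cover. This proves (1). For (2), glue to $W$ the product cobordism on the complement of $\Sigma\times I$ in $Y$. ∎

### 2.2. Borromean curves

Let $Q$ be a disc with two holes. We call the boundaries of the holes the *legs* of $Q$, and regard $Q$ as a thin neighborhood of a planar handcuff graph. Embed $Q\times I$ in $S^3$ in the standard way, and let $\ell_1,\ell_2$ be meridians of the two loops of the graph.

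A *Borromean curve* is a knot $\eta\subset Q\times I$ such that $\ell_1\cup\ell_2\cup\eta$ is the Borromean rings, with the $0$-framing from $S^3$. Such curves exist and are null-homologous in $Q\times I$. The reflection of a Borromean curve is again one, because the Borromean rings are amphichiral.

**Lemma 2.2.** *Let $Q\times I\subset X$, and let $\eta\subset Q\times I$ be a Borromean curve that is a component of a decorated link $L$. Suppose that a leg, at some level, bounds a disc $\Delta$ whose interior misses $Q\times I$. If the other components of $L$ miss $(Q\times I)\cup\Delta$, then $\eta$ is trivial.*

*Proof.* A neighborhood of $(Q\times I)\cup\Delta$ is a solid torus, which we may identify with the exterior of one of the $\ell_i$. The link $\ell_i\cup\eta$ is an unlink. ∎

### 2.3. The generators

Suppose that $\chi(\Sigma)<0$. We choose disjoint simple closed curves $c,t\subset\Sigma$ and a homomorphism $\phi\colon H_1(\Sigma)\to\mathbb Z$ with $\phi(c)=0$ and $\phi(t)=1$, as follows.

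- If $\partial\Sigma\neq\emptyset$, let $c$ be parallel to a boundary component. Capping off that component leaves a surface with $\chi\le0$, which provides $t$ and $\phi$.
- If $\Sigma$ is closed, take curves $c,c^*,t,t^*$ from a geometric symplectic basis, and let $\phi$ be intersection with $t^*$.

Join $c$ to $t$ by an arc and thicken to get a pair of pants $P\subset\Sigma$. We identify $P$ with $\mathbb R/\mathbb Z\times[-1,1]$ minus a small disc about $(0,0)$, where $c$ is the boundary of the disc. The infinite cyclic cover of $P$ is the strip $\mathbb R\times[-1,1]$ with a hole at each point $(m,0)$, $m\in\mathbb Z$. We call this the hole $m$.

For integers $m<m'$, let $\sigma(m,m')$ be the polygonal arc with vertices $(m,0)$, $(m+\frac12,\frac12)$, $(m'-\frac12,\frac12)$, $(m',0)$. It passes above the intermediate holes.

For $\mathbf n=(n_1<n_2<n_3<n_4)$, consider the following handcuff graph in the strip. Its left loop runs closely around $\sigma(n_1,n_2)$, enclosing only the holes $n_1,n_2$. Its right loop runs likewise around $\sigma(n_3,n_4)$. The loops are joined along $\sigma(n_2,n_3)$. Let $Q(\mathbf n)$ be a thin neighborhood of this graph.

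Put $g_e=2^{14}+2^e$ for $1\le e\le 12$. For $\theta\in\{1,2,3,4\}$, we say that $\mathbf n$ has *type* $\theta$ if its successive differences are $g_{3\theta-2},g_{3\theta-1},g_{3\theta}$. Any three of the $g_e$ sum to less than $2^{16}$, and any four to more. A sum of at most three distinct $g_e$ determines its summands.

The map
$$(x,y,h)\mapsto\bigl(x\bmod 1,\ y,\ \tfrac14+2^{-18}(x+h/2)\bigr)\tag{2.2}$$
embeds $[-1,2^{16}]\times[-1,1]\times I$ in $\mathbb R/\mathbb Z\times[-1,1]\times I$ as a spiral ramp. For each $\theta$, take the quadruple $\mathbf n$ of type $\theta$ with $n_1=0$ and a Borromean curve in $Q(\mathbf n)\times I$. Let $\eta_\theta\subset P\times I\subset\Sigma\times I$ be its image under (2.2). Define
$$A=M(\eta_1,D)\,M(\eta_2,\bar D),\qquad B=M(\eta_3,D)\,M(\eta_4,\bar D),$$
where products are stacked from bottom to top. These lie in $\mathcal K(\Sigma)$. By (2.1),
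$$A^{-1}=M(\bar\eta_2,D)\,M(\bar\eta_1,\bar D),\qquad B^{-1}=M(\bar\eta_4,D)\,M(\bar\eta_3,\bar D).$$
We say that $\eta_\theta$ and $\bar\eta_\theta$ have type $\theta$. Thus each of $A^{\pm1},B^{\pm1}$ has a curve with companion $D$.

### 2.4. A cover adapted to a sequence of types

Fix types $\theta_1,\dots,\theta_k$ with $k\geq1$ and $\theta_j\ne\theta_{j+1}$. Let $N$ be a large power of $2$, and let $\tilde\Sigma\to\Sigma$ be the cover given by $\phi \bmod N$. The preimage $\tilde P$ of $P$ is the annulus $R=\mathbb R/N\mathbb Z\times[-1,1]$ with $N$ holes.

Choose integers $z_{-1}<z_0<\dots<z_{3k+1}$ such that $(z_{3j-3},z_{3j-2},z_{3j-1},z_{3j})$ has type $\theta_j$ for $1\le j\le k$. Let $Z\subset\mathbb Z/N$ consist of these integers, together with one more if necessary to make $|Z|$ even. We arrange that all other gaps between cyclically consecutive points of $Z$ are at least $2^{16}$. We regard $Z$ as a subset of $R$, and put
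$$Q_j=Q(z_{3j-3},z_{3j-2},z_{3j-1},z_{3j})\subset R\smallsetminus Z .$$
The surfaces $Q_j$ and $Q_{j'}$ are disjoint when $|j-j'|\ge2$. Moreover, the left leg of $Q_j$ misses $Q_{j+1}$, and its right leg misses $Q_{j-1}$.

**Lemma 2.3.** *Consider the preimage of $\eta_\theta$ or $\bar\eta_\theta$ as a link in $(R\smallsetminus Z)\times I$. After deleting trivial components, it is isotopic to a link consisting of one Borromean curve in $Q_j\times I$ for each $j$ with $\theta_j=\theta$.*

*Proof.* The lifts lie in disjoint lifts of the ramp (2.2), or of its reflection. Each is a Borromean curve in a sloping copy of $Q(\mathbf n)\times I$, where $\mathbf n$ runs over the quadruples of type $\theta$ modulo $N$. If one leg encloses no point of $Z$, then it bounds a disc in its own ramp, and the lift is trivial by Lemma 2.2.

Otherwise there are $z\in Z\cap\{n_1,n_2\}$ and $z'\in Z\cap\{n_3,n_4\}$. The distance from $z$ to $z'$ is a sum of consecutive differences of $\mathbf n$, so it is less than $2^{16}$. It is also a sum of consecutive gaps of $Z$. There are at most three of these gaps, each is some $g_e$, and they are distinct because $\theta_j\neq\theta_{j+1}$.

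The two sums therefore have the same summands. In particular, the gaps of $Z$ between $z$ and $z'$ all come from a single quadruple $(z_{3j-3},\dots,z_{3j})$ with $\theta_j=\theta$. They occupy the same places in it as in $\mathbf n$, so $\mathbf n$ is this quadruple.

The remaining lifts lie over disjoint surfaces $Q_j$, and a vertical isotopy makes them level. ∎

There is a homomorphism $\psi\colon H_1(\tilde\Sigma)\to\mathbb Z/2$ that is nonzero on the boundary of the hole $m$ exactly when $m\in Z$. If $\partial\Sigma\ne\emptyset$, this is because these curves are parallel to distinct boundary components and $|Z|$ is even. If $\Sigma$ is closed, it is because the lifts of $c^*$ are dual to them.

Let $G\to\tilde\Sigma$ be the associated double cover, and let $\hat P\subset G$ be the preimage of $\tilde P$. Capping off the holes of $\hat P$ gives a double cover $\hat R\to R$ branched over $Z$. For $0\le j\le k$, let
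$$u_j,\ s_j\subset\hat R\quad\text{be the preimages of}\quad \sigma(z_{3j-1},z_{3j}),\ \sigma(z_{3j},z_{3j+1}).$$
These are simple closed curves. The curve $u_j$ meets $s_j$ once, and there are no other intersections among them.

Each leg of $Q_j$ encloses two branch points, so $Q_j$ has two disjoint lifts to $\hat R$. In both, the left leg is parallel to $s_{j-1}$ and the right leg to $u_j$. Choose one lift $Q_j'$. Let $\rho_j$ be the lift of $\sigma(z_{3j-2},z_{3j-1})$ along which it runs, an arc from $s_{j-1}$ to $u_j$.

### 2.5. The model link

Consider handlebodies $H=V_0\natural V_1\natural\cdots\natural V_k\natural H'$ in $S^3$ of the following form. The solid torus $V_0$ is a tubular neighborhood of $D$, the solid tori $V_1,\dots,V_k$ are unknotted, and $H'$ is an unknotted handlebody. The summands lie in a row of disjoint balls and are joined by straight necks. Let $\gamma$ be the core of $V_k$, an unknot.

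**Lemma 2.4.** *For some such $H$, there is an orientation-preserving embedding of $\hat R\times I$ in an exterior collar of $H$, with $\hat R\times\{1\}\subset\partial H$, that has the following properties.*

1. *The curves $u_j$ and $s_j$ are the meridian and Seifert longitude of $V_j$, and $\rho_j$ runs straight along the neck from $V_{j-1}$ to $V_j$.*
2. *The restriction to $\hat P\times I$ extends to an embedding of $G\times I$ that misses the interior of $H$.*

*Proof.* Compress $G$ along curves parallel to the boundaries of the holes of $\hat P$. This gives a possibly disconnected surface $F\supset\hat R$. Let $F_*$ be the component containing $\hat R$, with any boundary circles capped off.

A neighborhood of the union of all the $u_j$, $s_j$ and $\rho_j$ is a boundary connected sum of $k+1$ one-holed tori. Embed it in $\partial H$ as in (1). We may do so with either orientation, since the curves are unoriented. The neighborhood has connected boundary, so for the right genus of $H'$ this embedding extends to a homeomorphism $F_*\to\partial H$.

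Attaching 2-handles to $G\times\{1\}$ along the compressing curves yields $F\times I$ with 1-handles attached to $F\times\{0\}$. It therefore suffices to embed this manifold. The complement of $H$ and its collar is connected. Place the other components of $F\times I$ in small balls in this complement, with $F\times\{0\}$ facing outwards, and route the 1-handles through it along disjoint arcs. ∎

For knots $J$ and $K$, let $\operatorname{Dbl}(J,K)$ be the knot in $S^3$ obtained from one component of the Borromean rings by infecting along the other two, $0$-framed, with $J$ and $K$. This is the knot $D_{J,0}(K,0)$ of [AL], the boundary of a plumbing of untwisted annuli tied in $J$ and $K$. Define
$$J_0=D,\qquad J_j=\operatorname{Dbl}(J_{j-1},D).$$

**Proposition 2.5.** *Let $I_1<\dots<I_k$ be disjoint intervals in $(0,1)$. Let $L_0=\zeta_1\cup\dots\cup\zeta_k\subset S^3$, where $\zeta_j$ is a Borromean curve in $Q_j'\times I_j$ with companion $D$. Then there is an orientation-preserving diffeomorphism $S^3*L_0\cong S^3$ that carries $\gamma$ to $J_k$, preserving $0$-framings.*

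*Proof.* For $0\le j\le k$, define a solid torus $N_j$ as follows. Thicken $V_j$ by the part of the collar lying above $I_j$, using the whole collar if $j=0$. If $j<k$, join it along the neck to a ball containing $V_{j+1},\dots,V_k$ and their collars. We give $N_j$ the longitude $s_j$.

Then $N_j$ contains $\zeta_{j+1},\dots,\zeta_k$ and $\gamma$, and we may take $N_j\subset N_{j-1}\smallsetminus\zeta_j$. Also $N_0$ is a $0$-framed neighborhood of $J_0$, and $N_k$ is a $0$-framed neighborhood of $\gamma$.

Re-embed $N_{j-1}$ in $S^3$ as a $0$-framed unknotted solid torus. By Lemma 2.4(1), $Q_j'\times I_j$ is then a standard neighborhood of a planar handcuff graph. One loop is a longitude of $N_{j-1}$ and the other is a meridian of $V_j$. A meridian of $N_{j-1}$ and the core of $N_j$ are meridians of these two loops. Together with $\zeta_j$ they therefore form the Borromean rings, and the framings of $\zeta_j$ and $N_j$ are both zero.

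Suppose now that $N_{j-1}$ is embedded in $S^3$ as a $0$-framed neighborhood of $J_{j-1}$. Since $\zeta_j$ is a $0$-framed unknot in $N_{j-1}$, infection along it returns $S^3$. It re-embeds $N_j$, together with its contents, as a $0$-framed neighborhood of $\operatorname{Dbl}(J_{j-1},D)=J_j$. Induction on $j$ completes the proof. ∎

## 3. $d$-invariants

### 3.1. Review

We need $d$-invariants only for integer homology spheres.

**Theorem 3.1** (Ozsváth–Szabó [OS, Theorems 1.2 and 9.6]). *The invariant $d$ is preserved by smooth rational homology cobordism, and $d(S^3)=0$. If $Y'$ is obtained from a homology sphere $Y$ by $(-1)$-surgery on a knot, then the trace of the surgery is negative definite and $d(Y)\le d(Y')$.*

**Theorem 3.2** (A. Levine [AL, Theorem 1.1]). *If $\tau(J)>0$ and $\tau(K)>0$, then $\tau(\operatorname{Dbl}(J,K))=1$.*

**Corollary 3.3.** *For every $k\geq 0$, we have $d(S^3_1(J_k))<0$.*

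*Proof.* We have $\tau(D)=1$ by [He], so $\tau(J_k)=1$ by induction. By [NW, Propositions 1.6 and 4.1], $d(S^3_1(J))=-2V_0(J)\le 0$ for every knot $J$, and $V_0(J)=0$ implies $\tau(J)\le\nu(J)\le0$. ∎

### 3.2. Simplifying a decorated link

The first move deletes a component with no error term.

**Lemma 3.4.** *Let $L$ be a decorated link in a homology sphere $Y$, and let $L'$ be obtained by deleting a component with companion $D$. Then $d(Y*L)\le d(Y*L')$.*

*Proof.* Changing one positive crossing in the clasp unknots $D$. This change is $(-1)$-surgery on a null-homologous curve in $E_D$. The surgery turns $E_D$ into a solid torus, preserving the meridian and longitude. Thus $Y*L'$ is $(-1)$-surgery on a knot in $Y*L$, and Theorem 3.1 applies. ∎

The second move changes the linking matrix, at a cost that does not depend on the companions. It is the argument of [LMP, Proposition 4.1], with the companions allowed to differ.

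**Lemma 3.5.** *Let $L$ and $L'$ be framed links in $S^3$ whose linking matrices satisfy $\Lambda'=\Lambda+vv^T$ for an integer vector $v$. There is a constant $C$ such that*
$$d(S^3*L)\le d(S^3*L')+C$$
*whenever corresponding components are given the same companions.*

*Proof.* Perform $(-1)$-surgery on an unknot whose linking numbers with $L$ are the entries of $v$. This turns $L$ into a link $L''\subset S^3$ with linking matrix $\Lambda'$. It is still a $(-1)$-surgery after infection, so $d(S^3*L)\le d(S^3*L'')$.

Framed links in $S^3$ with equal linking matrices are related by finitely many clasper surgeries in their complements ([Ma]; see [LMP, Theorem 2.9]). Fix such a sequence from $L''$ to $L'$. For any companions, it gives a sequence of the same length from $S^3*L''$ to $S^3*L'$. By [LMP, Corollary 3.8], a clasper surgery on a homology sphere changes $d$ by at most a universal constant. ∎

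## 4. Proofs of the main theorems

### 4.1. Free subgroups

*Proof of Theorem 1.3.* We show that $A$ and $B$ generate a free group. Let
$$w=X_1^{m_1}\cdots X_k^{m_k},\qquad k\geq 1,\quad m_i\neq0,$$
where the $X_i$ alternate between $A$ and $B$. Stacking the curves of Section 2.3 gives a decorated link $L_w\subset P\times I$ such that $(\Sigma\times I)*L_w$ represents $w$. Each component lies in its own horizontal slab. Suppose, for a contradiction, that $w=1$ in $\mathcal H(\Sigma)$. Then $L_w$ is 2-null.

*Step 1: Passing to a cover and closing up.* If $X_i=A$, set $\theta_i=1$ when $m_i>0$ and $\theta_i=2$ when $m_i<0$. If $X_i=B$, set $\theta_i=3$ when $m_i>0$ and $\theta_i=4$ when $m_i<0$. Then the $i$th syllable contains a curve of type $\theta_i$, and all its curves of that type have companion $D$.

Form the covers $G\to\tilde\Sigma\to\Sigma$ of Section 2.4 for the sequence $\theta_1,\dots,\theta_k$. Each component of $L_w$, and each of its lifts to $\tilde\Sigma\times I$, is null-homologous. Two applications of Lemma 2.1(1) show that the preimage $\hat L\subset\hat P\times I\subset G\times I$ is 2-null.

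Embed $G\times I$ in $S^3$ by Lemma 2.4. It misses the unknot $\gamma$, so it also lies in $Y=S^3_1(\gamma)\cong S^3$. Put $Y_w=Y*\hat L$. By Lemma 2.1(2) and Theorem 3.1,
$$d(Y_w)=0.\tag{4.1}$$
From here on we regard $\hat L$ as a link in $\hat R\times I\subset S^3\smallsetminus\gamma$.

*Step 2: Discarding the unwanted lifts.* Apply Lemma 2.3 in each slab. The isotopies, and the balls containing trivial components, lift from $(R\smallsetminus Z)\times I$ to $\hat R\times I$. Without changing $Y_w$, we may therefore assume that every component of $\hat L$ is a level Borromean curve over a lift of some $Q_j$.

Give such a component the *label* $(i,j)$ if it comes from the $i$th syllable and lies over $Q_j$. Its type is $\theta_j$, so $X_i=X_j$, and hence
$$i\equiv j\pmod 2.\tag{4.2}$$
Components in the same slab lie over disjoint surfaces.

*Step 3: Deleting the components with $i\neq j$.* Suppose that some component has $i<j$, and take a lowest one. Its left leg is parallel to $s_{j-1}$, where $j-1\ge1$. Drop this leg vertically to $\hat R\times\{0\}$. There it bounds a disc outside $H$ and its collar, because $V_{j-1}$ is unknotted.

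The vertical annulus can meet only lower components with labels $(i',j)$ or $(i',j-1)$, where $i'\le i$. In the first case $i'<j$. In the second, (4.2) gives $i'\le i-1<j-1$. Both cases contradict the choice of a lowest component. So our component is trivial by Lemma 2.2, and we delete it. Repeating this removes all components with $i<j$.

Next suppose that some component has $i>j$, and take a highest one. Its right leg is parallel to $u_j$, where $j<k$. Raise this leg vertically to $\hat R\times\{1\}$. There it bounds a disc in $H$ that misses $\gamma$.

The vertical annulus can meet only higher components with labels $(i',j)$ or $(i',j+1)$, where $i'\ge i$. In the first case $i'>j$. In the second, (4.2) gives $i'\geq i+1>j+1$. Again neither case occurs, so the component is trivial. Repeating this removes all components with $i>j$.

*Step 4: Reducing to the model by a negative definite cobordism.* Every remaining component has a label $(j,j)$. It comes from a curve of type $\theta_j$ in the $j$th syllable, so its companion is $D$. For each $j$, at least one such component lies over $Q_j'$. Keep one of them and delete all the others.

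The result is a link $L_0$ as in Proposition 2.5. Lemma 3.4, Proposition 2.5 and Corollary 3.3 give
$$d(Y_w)\le d(Y*L_0)=d(S^3_1(J_k))<0 .$$
This contradicts (4.1). ∎

*Proof of Theorem 1.2.* Let $\Sigma$ be a disc with $n\ge2$ holes, so that $\chi(\Sigma)<0$. Taking exteriors with the zero framing defines a homomorphism $\mathcal C(n)\to\mathcal H(\Sigma)$. In Section 2.3, choose $c$ to be parallel to one of the $n$ holes.

Once that hole is filled, the legs associated with each $\eta_\theta$ bound discs in the ramp. By Lemma 2.2, $\eta_\theta$ is a $0$-framed unknot in $D^2\times I$. Infecting the trivial string link along $\eta_\theta$ by $D$ or $\bar D$ is therefore a satellite operation. It produces a string link in $D^2\times I$ with exterior $M(\eta_\theta,D)$ or $M(\eta_\theta,\bar D)$. This string link is topologically slice because $D$ is.

Thus $A$ and $B$ are the images of two elements of $\mathcal T(n)$. Since $A$ and $B$ freely generate a free group, so do these two elements. ∎

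### 4.2. Curves of intersection number one

*Proof of Theorem 1.4.* Cap off the boundary of $\Sigma$ and embed the resulting closed surface in $S^3$ as a standard Heegaard surface. The mapping class group acts transitively on pairs of homology classes with intersection number one. After reversing $\beta$ if necessary, we may therefore assume that $\alpha$ and $\beta$ are homologous to the curves $(1,-2)$ and $(1,-1)$ on the first torus summand.

On a standard torus, the curve $(p,q)$ has surface framing $pq$. Curves $(p,q)$ and $(r,s)$ on parallel tori have linking number $ps$ or $qr$, according to their order. Linking numbers of curves at different levels depend only on homology classes, and so do framings given by diagrams of writhe zero. Stacking $\alpha$ and $\beta$ in the two possible orders thus gives framed links $L_1,L_2\subset S^3$ with linking matrices
$$\Lambda_1=\begin{pmatrix}-2&-1\\-1&-1\end{pmatrix},\qquad \Lambda_2=\begin{pmatrix}-2&-2\\-2&-1\end{pmatrix}.$$
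Give $\alpha$ the companion $K$ and $\beta$ the companion $\bar K$. If $M(\alpha,K)$ and $M(\beta,\bar K)$ commute, then $S^3*L_1$ and $S^3*L_2$ are homology cobordant, so they have the same $d$-invariant.

Recall from [LMP, Example 2.1] that infecting $S^3$ along an $f$-framed unknot by a knot $J$ gives $S^3_{-1/f}(J)$.

For $v=(1,1)^T$, the matrix $\Lambda_1+vv^T$ is the linking matrix of the unlink with framings $-1$ and $0$. By Lemma 3.5,
$$d(S^3*L_1)\le d(S^3_1(K))+C_1 .$$

For $v=(0,1)^T$, the matrix $\Lambda_2-vv^T$ has every entry equal to $-2$. It is the linking matrix of two parallel copies of the $(-2)$-framed unknot. Infection along two parallel copies of a framed curve is infection along one copy by the connected sum of the companions. This link therefore gives $S^3_{1/2}(K\#\bar K)$.

Since $K$ is reversible, $K\#\bar K$ is slice, and this manifold is homology cobordant to $S^3$. By Lemma 3.5,
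$$0\le d(S^3*L_2)+C_2 .$$

The constants $C_1$ and $C_2$ do not depend on $K$. Hence the two $d$-invariants differ whenever $d(S^3_1(K))<-C_1-C_2$. ∎

## References

[AL] A. S. Levine, *Knot doubling operators and bordered Heegaard Floer homology*, J. Topol. 5 (2012).

[CFK] J. C. Cha, S. Friedl and T. Kim, *The cobordism group of homology cylinders*, Compos. Math. 147 (2011).

[CK] J. C. Cha and T. Kim, *Covering link calculus and iterated Bing doubles*, Geom. Topol. 12 (2008).

[CP] J. C. Cha and M. Powell, *Covering link calculus and the bipolar filtration of topologically slice string links*, Geom. Topol. 18 (2014).

[CrP] J. Crisp and L. Paris, *The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group*, Invent. Math. 145 (2001).

[FQ] M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[GL] S. Garoufalidis and J. Levine, *Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism*, Proc. Sympos. Pure Math. 73 (2005).

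[He] M. Hedden, *Knot Floer homology of Whitehead doubles*, Geom. Topol. 11 (2007).

[HKL] M. Hedden, S.-G. Kim and C. Livingston, *Topologically slice knots of smooth concordance order two*, J. Differential Geom. 102 (2016).

[HL] N. Habegger and X.-S. Lin, *On link concordance and Milnor's $\bar\mu$ invariants*, Bull. London Math. Soc. 30 (1998).

[JL] J. Levine, *Homology cylinders: an enlargement of the mapping class group*, Algebr. Geom. Topol. 1 (2001).

[Ko] T. Koberda, *Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups*, Geom. Funct. Anal. 22 (2012).

[Ku] M. Kuzbary, *Link concordance and groups*, Ph.D. thesis, Rice University, 2019.

[LD] J.-Y. Le Dimet, *Cobordisme d'enlacements de disques*, Mém. Soc. Math. France 32 (1988).

[LMP] T. Lidman, A. N. Miller and J. Pinzón-Caicedo, *Linking number obstructions to satellite homomorphisms*, arXiv:2207.14198.

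[Ma] S. V. Matveev, *Generalized surgeries of three-dimensional manifolds and representations of homology spheres*, Mat. Zametki 42 (1987).

[NW] Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015).

[OS] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003).
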